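\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathsf Q}
\newcommand{\CP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal estimation of precision matrices along subspaces\\ under four moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the precision matrix of a distribution of rank $d$ can be estimated along prescribed subspaces from $N$ samples. The only assumption is that the one-dimensional marginals have kurtosis at most $\kappa$. Once $N\gtrsim\kappa(d+u)$, the minimax relative error at confidence $1-e^{-u}$ is of order $\sqrt{\kappa(r+u)/N}$, where $r$ is the effective rank of the precision matrix along the subspaces. The dimension does not enter the rate, there are no logarithmic factors, and the sample size requirement is necessary. The estimator also tolerates $u$ adversarial outliers. In particular, an entry of the precision matrix, or a coefficient of a misspecified linear regression, can be estimated at rate $N^{-1/2}$ when $d$ is proportional to $N$. We apply the result to the single-index model.
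\end{abstract}

\section{Introduction}
Let $X\in\R^D$ be a random vector whose covariance matrix $\Sigma$ has rank $d$, and write $\tilde X=X-\E X$. Partial correlations, regression coefficients and portfolio weights are all read off from the precision matrix $\Sigma^\dagger$, and each involves only a small part of it. This leads to the problem of estimating $A\Sigma^\dagger B^\top$, for given $A\in\R^{d_1\times D}$ and $B\in\R^{d_2\times D}$, from independent copies $X_1,\dots,X_N$ of $X$.

Kereta and Klock \cite[Theorem 10]{KK} proved that the sample covariance $\hat\Sigma$ satisfies
\begin{equation}\label{eq:KK}
\|A(\hat\Sigma^\dagger-\Sigma^\dagger)B^\top\|_2\lesssim
\|A\Sigma^\dagger\tilde X\|_{\psi_2}\|B\Sigma^\dagger\tilde X\|_{\psi_2}\sqrt{\frac{d+u}{N}}
\end{equation}
with probability at least $1-e^{-u}$, provided $N\ge CK^4(d+u)$, where $K=\|\sqrt{\Sigma^\dagger}\tilde X\|_{\psi_2}$. The prefactor adapts to $A$ and $B$, but the rate does not: one entry is charged the same $\sqrt{d/N}$ as the whole matrix. They also name the effective rank of $\Sigma^\dagger$ as a natural complexity parameter that their results do not capture \cite[Remark 4]{KK}.

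In this paper we remove $d$ from the rate. We also replace sub-Gaussianity by the condition
\begin{equation}\label{eq:kurt}
\E\ip{\tilde X}{v}^4\le\kappa\,(v^\top\Sigma v)^2\qquad\text{for all }v\in\R^D.
\end{equation}
For $\kappa\ge3$ we denote the class of distributions satisfying \eqref{eq:kurt} by $\CP_\kappa$.

\subsection{State of the art: covariance matrix estimation}
For the covariance matrix the corresponding question is settled. In the Gaussian case the error is governed by the effective rank $r(\Sigma)=\tr(\Sigma)/\|\Sigma\|_2$ \cite{KL}. Abdalla and Zhivotovskiy \cite{AZ} and Oliveira and Rico \cite{OR} attain the error $\|\Sigma\|_2\sqrt{(r(\Sigma)+u)/N}$ over $\CP_\kappa$, up to a factor depending on $\kappa$, and allow outliers. Since $\Sigma^\dagger$ is the covariance of $\Sigma^\dagger X$, these results would give a dimension-free rate for our problem if $\Sigma^\dagger X$ were observed, which it is not.

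\subsection{State of the art: precision matrix estimation}
The obstacle is the bias of matrix inversion. For Gaussian data, $a^\top\hat\Sigma^\dagger a/a^\top\Sigma^\dagger a$ is distributed as $N/\chi^2_{N-d}$, so the plug-in estimator misses the rate $N^{-1/2}$ when $d\gg\sqrt N$. Rescaling repairs this for Gaussians, and more general functionals of Gaussian covariances are treated in \cite{Kol}. Without Gaussianity, the bias depends on unknown higher moments. Random matrix theory describes it when quadratic forms in $X$ concentrate \cite{DLDM,FMPW,HLP}, a property that fails for sub-Gaussian scale mixtures.

For general distributions the known approach is to correct the bias order by order; see \cite{FWZ} for the sub-Gaussian case. For scalar targets, the rate $N^{-1/2}$ and asymptotic normality are known for $d=o(N^{2/3})$ up to logarithms \cite{CKR}, and for $d\lesssim N/\log^3N$ with bounded data \cite{LMNR,LLGL}. The widest range we know of is $d\log^2(eN)=o(N)$, obtained under fourth moment conditions by Chang and Kuchibhotla \cite{CK}. To our knowledge, the rate $N^{-1/2}$ was not known for $d$ proportional to $N$, even for one entry of $\Sigma^\dagger$ and general sub-Gaussian $X$.

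\subsection{Overview and contributions}
The size and the complexity of $\Sigma^\dagger$ along $A$ are measured by
\[
\sigma_A^2=\|A\Sigma^\dagger A^\top\|_2,\qquad r_A=\tr(A\Sigma^\dagger A^\top)/\sigma_A^2\le\rank(A)\wedge d .
\]
We define $\sigma_B,r_B$ in the same way and assume $\sigma_A\sigma_B>0$.
\begin{enumerate}[label=(\arabic*)]
\item In Section \ref{sec:main} we show that the error $\sigma_A\sigma_B\sqrt{\kappa(r_A+r_B+u)/N}$ is attainable over $\CP_\kappa$ when $N\gtrsim\kappa(d+u)$. We also show that this error is optimal for every $A$ and $B$, and that the condition on $N$ is necessary.
\item In Section \ref{sec:est} we construct the estimator. It removes all orders of the bias at once, by searching for a matrix whose leverage scores are consistent with the data.
\item In Section \ref{sec:sim} we deduce the same rate for linear functions of the population least squares vector, and apply it to the single-index model.
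\end{enumerate}
Most proofs are in the Appendix.

\subsection{General notation}
We write $[n]=\{1,\dots,n\}$ and $S^c=[n]\setminus S$. The Euclidean and spectral norms are $\|\cdot\|_2$, the $\ell_4$ norm is $\|\cdot\|_4$, the nuclear norm is $\|\cdot\|_*$, and $\|a\|_\Omega^2=a^\top\Omega a$. Vectors in $\R^S$ are extended by zero outside $S$. The letters $C,c$ denote positive universal constants that may change between occurrences, and $x\lesssim y$ means $x\le Cy$.

\section{Precision matrix estimation}\label{sec:main}
\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. For all $\kappa\ge3$, $u\ge1$ and matrices $A,B$, there is a positive semidefinite estimator $\hat\Omega$ such that, if the law of $X$ is in $\CP_\kappa$ and $N\ge C\kappa(d+u)$, then with probability at least $1-e^{-u}$
\begin{equation}\label{eq:main}
\|A(\hat\Omega-\Sigma^\dagger)B^\top\|_2\le C\sigma_A\sigma_B\sqrt{\frac{\kappa\,(r_A+r_B+u)}{N}} .
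\end{equation}
On the same event, \eqref{eq:main} still holds if at most $u$ of the samples are replaced by arbitrary vectors.
\end{theorem}

We make three comments. First, a sub-Gaussian vector satisfies \eqref{eq:kurt} with $\kappa\lesssim K^2\log(eK)$, as one sees by truncating standardized marginals at $CK\sqrt{\log(eK)}$. Moreover, $\sigma_A\lesssim\|A\Sigma^\dagger\tilde X\|_{\psi_2}$. So the requirement on $N$ is weaker than for \eqref{eq:KK}, and for bounded $K$ the bound improves \eqref{eq:KK} by a factor of order $\sqrt{(d+u)/(r_A+r_B+u)}$. For large $K$, the prefactor in \eqref{eq:KK} can be the smaller one if $X$ has lighter tails along $A$ and $B$ than elsewhere.

Second, \eqref{eq:main} is the rate of robust covariance estimation for the unobserved vector $\Sigma^\dagger X$. The only price of inversion is the requirement $N\gtrsim\kappa d$.

Third, the result concerns the statistical error. The estimator uses $\kappa,u,A,B$, but no knowledge of $\E X$, $\Sigma$ or $d$. Unlike \cite{CK}, we give neither a polynomial-time algorithm nor a limit distribution.

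\begin{corollary}
Under the assumptions of Theorem \ref{thm:main}, with a larger constant $C$, there are estimators for which each of the following holds with probability at least $1-e^{-u}$.
\begin{enumerate}[label=(\arabic*)]
\item If $d=D$, then $|\hat\Omega_{jk}-\Sigma^\dagger_{jk}|\lesssim(\Sigma^\dagger_{jj}\Sigma^\dagger_{kk})^{1/2}\sqrt{\kappa(\log d+u)/N}$ for all $j,k\in[d]$.
\item The smallest nonzero eigenvalue $\lambda$ of $\Sigma$ satisfies $|\lambda/\hat\lambda-1|\lesssim\sqrt{\kappa(r(\Sigma^\dagger)+u)/N}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply Theorem \ref{thm:main} to each entry, with $u+2\log d$ in place of $u$. For (2), take $A=B=I$ and $\hat\lambda=1/\|\hat\Omega\|_2$.
\end{proof}

Neither the error nor the sample size in Theorem \ref{thm:main} can be improved, even without outliers.

\begin{theorem}\label{thm:lower}
Let $\kappa\ge3$ and $u\ge3$. Let $\Sigma_*\succeq0$ have rank $d$, and compute $\sigma_A,\sigma_B,r_A,r_B$ at $\Sigma_*$. Let $\hat M$ be any estimator.
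\begin{enumerate}[label=(\arabic*)]
\item If $N\ge\kappa(d+u)$, there is a law in $\CP_\kappa$ with $\Sigma_*/2\preceq\Sigma\preceq2\Sigma_*$ under which, with probability at least $e^{-u}$,
\[
\|\hat M-A\Sigma^\dagger B^\top\|_2\ge c\,\sigma_A\sigma_B\sqrt{\kappa(r_A+r_B+u)/N}.
\]
\item If $N\le c\kappa(d+u)$ and $0\ne a\in\im\Sigma_*$, there is a law in $\CP_\kappa$ with $\im\Sigma=\im\Sigma_*$ under which $|\hat M-a^\top\Sigma^\dagger a|\ge\frac12a^\top\Sigma^\dagger a$ with probability at least $e^{-u}$.
\end{enumerate}
\end{theorem}

\section{Construction of the estimator}\label{sec:est}
For vectors $x_i$ spanning $\R^d$ we have $a^\top(\sum_ix_ix_i^\top)^{-1}a=\min\{\sum_iy_i^2:\sum_iy_ix_i=a\}$. We replace the cost by $\sum_i(1-t_i)y_i^2$, where $t_i=x_i^\top\Sigma^{-1}x_i$. If all $t_i<1$, this amounts to giving $x_i$ the weight $1/(1-t_i)$. That correction is due to Niu, Liao, Ling and Mahoney \cite{NLLM}, who use it to debias row sampling with known leverage scores. Here there are two further difficulties. The $t_i$ depend on the matrix we want to estimate. Also, under \eqref{eq:kurt} a constant fraction of them may exceed $1$, and dropping those points would cause a constant bias.

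\subsection{Known leverage scores}
Let $\eps>0$ be a small universal constant, fixed in the Appendix, and put
\[
\rho=\sqrt{\kappa/(\eps n)},\qquad \eta_p=\rho\sqrt p,\qquad p_*=\lfloor\rho^{-2}/400\rfloor .
\]
Consider independent copies $z_1,\dots,z_n$ of a vector $z\in\R^d$ with
\begin{equation}\label{eq:iso}
\E zz^\top=I/n,\qquad \E\ip zv^4\le\kappa\|v\|_2^4/n^2\ \text{ for all }v,\qquad \kappa d\le\eps n .
\end{equation}
Write $t_i=\|z_i\|_2^2$ and $Z^\top y=\sum_iy_iz_i$.

\begin{proposition}\label{prop:oracle}
Assume \eqref{eq:iso}, and let $\|a\|_2=1$ and $p\in[p_*]$. For a universal $C_1$, both of the following hold with probability at least $1-3e^{-p/2}$.
\begin{enumerate}[label=(\alph*)]
\item There is $S\subset[n]$ with $|S^c|\le p$ such that, for all $y\in\R^S$,
\[
\textstyle\sum_i(1-t_i)y_i^2+\eta_p^{-1}\|a-Z^\top y\|_2^2\ge1-C_1\eta_p .
\]
\item For every $S\subset[n]$ with $|S^c|\le7p$ there is $y\in\R^S$ with
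\[
\textstyle\sum_i(1-t_i)y_i^2\le1+C_1\eta_p,\qquad\|a-Z^\top y\|_2\le C_1\eta_p,\qquad\|y\|_4^2\le C_1\rho .
\]
\end{enumerate}
\end{proposition}

The proof exchanges a ridge term for the data, one point at a time. This is in the spirit of the barrier method \cite{BSS,SV} and of characteristic flows for resolvents \cite{SW,MM}. The additional device is to re-optimize a matrix-valued ridge at each step. The optimality conditions then cancel the drift and bound the fluctuations, with no need to control the norm of a resolvent. Part (b) is a one-sided form of resilience \cite{SCV}, and its $\ell_4$ bound makes the cost stable under errors in the $t_i$.

\subsection{Unknown leverage scores}
Let $n=\lfloor N/4\rfloor$ and $x_i=(X_{2i}-X_{2i-1})/\sqrt{2n}$ for $i\in[2n]$. Split $[2n]$ into two blocks $I_1,I_2$ of size $n$, and put $k=2^{-15}n/\kappa$.

\begin{enumerate}[label=\textsf{Step \arabic*},leftmargin=*]
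\item Let $m(v)=\min\{\sum_{i\in S}\ip{x_i}v^2:S\subset I_1,\ |I_1\setminus S|\le4k\}$. Choose $\Sigma_0\succeq0$ with $m(v)/2\le v^\top\Sigma_0v\le2m(v)$ for all $v$. Project the $x_i$ and the rows of $A,B$ onto $\im\Sigma_0$, and work in this space from now on, with $d=\rank\Sigma_0$.

Compute $\hat\sigma_A,\hat\sigma_B,\hat r_A,\hat r_B$ from $\Sigma_0$, rounding $\hat\sigma_A,\hat\sigma_B$ up to powers of two. Let $p_0$ be the least power of two above $C_2(\hat r_A+\hat r_B+u)$, where $C_2\ge40$ is a large universal constant. Set $T=[A^\top/\hat\sigma_A,\ B^\top/\hat\sigma_B]$.

\item A \emph{candidate} is a matrix $\Omega$ with $\Sigma_0^{-1}/4\preceq\Omega\preceq4\Sigma_0^{-1}$. Its scores are $t_i=\|x_i\|_\Omega^2$. It \emph{passes} on a block $I$, in direction $a$, at level $p$, if $a=0$ or if both of the following hold.
\begin{enumerate}[label=(\alph*$'$)]
\item There is $S\subset I$ with $|I\setminus S|\le2p$ such that, for all $y\in\R^S$,
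\[
\textstyle\sum_i(1-t_i)y_i^2+\eta_p^{-1}\|a-\sum_iy_ix_i\|_\Omega^2\ge(1-C_1\eta_p)\|a\|_\Omega^2 .
\]
\item For every $S\subset I$ with $|I\setminus S|\le6p$ there is $y\in\R^S$ with $\|y\|_4^2\le C_1\rho\|a\|_\Omega^2$ and
\[
\textstyle\sum_i(1-t_i)y_i^2\le(1+C_1\eta_p)\|a\|_\Omega^2,\qquad\|a-\sum_iy_ix_i\|_\Omega\le C_1\eta_p\|a\|_\Omega .
\]
\end{enumerate}
Let $\ell_I(\Omega,a)$ be the least integer $\ell\in[p_0,p_*+1]$ such that $\Omega$ passes at all integer levels in $[\ell,p_*]$. For $j\in[2n]$ put $\ell_j=\ell_I(\Omega,x_j)$, where $I$ is the block \emph{not} containing $j$.

\item Let $\gamma$ be the standard Gaussian measure on $\R^{d_1+d_2}$. \emph{Accept} $\Omega$ if there is $E\subset[2n]$ with $|E|\le2p_0$ such that
\begin{equation}\label{eq:accept}
\sum_{j\notin E}t_j^2\ell_j\le16p_0\frac{\kappa d^2}{n},\qquad\text{and}\qquad
\gamma\{\omega:\ell_{I_1}(\Omega,T\omega)>p_0\}\le e^{-p_0/4}.
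\end{equation}
Let $\hat\Omega$ be any accepted candidate, extended by zero to $\R^D$.
\end{enumerate}
If a step cannot be carried out, set $\hat\Omega=0$. All conditions are Borel, so the choices can be made universally measurable.

The first condition in \eqref{eq:accept} forces any two accepted candidates to have nearly the same scores. The second converts scalar bounds into a spectral norm bound. The idea of reaching the effective rank through Gaussian perturbations of the direction comes from the PAC-Bayesian approach \cite{CG,AZ,OR}.

\section{Application to single-index model estimation}\label{sec:sim}
For a response $Y\in\R$, let $\beta=\Sigma^\dagger\operatorname{Cov}(X,Y)$ be the population least squares vector. Let $\zeta=Y-\E Y-\beta^\top\tilde X$ be the residual, with variance $\sigma_\zeta^2>0$. No linear model is assumed.

\begin{corollary}\label{cor:reg}
Assume \eqref{eq:kurt}, $\E\zeta^4\le\kappa\sigma_\zeta^4$, $u\ge1$ and $N\ge C\kappa(d+u)$. There is an estimator $\hat M$, based on $N$ independent copies of $(X,Y)$, such that with probability at least $1-e^{-u}$
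\[
\|\hat M-A\beta\|_2\lesssim\sigma_\zeta\,\sigma_A\sqrt{\kappa(r_A+u)/N}.
\]
\end{corollary}

In the single-index model $\E[Y|X]=f(a^\top X)$, the vector $\beta$ is a multiple of $a$ under standard conditions, such as ellipticity of $X$; see \cite[Section 4.1]{KK}. Each coordinate of the index vector can then be estimated, up to this common factor, at rate $N^{-1/2}$ for all $d\le cN/\kappa$. If $\beta\neq0$, taking $A=I$ recovers the direction $\beta/\|\beta\|_2$ with error at most
\[
C\frac{\sigma_\zeta}{\|\beta\|_2}\sqrt{\frac{\kappa(\tr\Sigma^\dagger+u\|\Sigma^\dagger\|_2)}{N}} .
\]

\section{Appendix}
In Sections \ref{app:tech} and \ref{app:oracle} we assume \eqref{eq:iso}, and the constants $C$ do not depend on $\eps$. We take $\eps$ small enough for the finitely many requirements made there, and regard it as fixed afterwards.

\subsection{Additional technical results}\label{app:tech}
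For symmetric $\Gamma$, the spectral theorem and the triangle inequality in $L_2$ give
\begin{equation}\label{eq:nuc}
\E(z^\top\Gamma z)^2\le\kappa\|\Gamma\|_*^2/n^2,\qquad\text{and in particular}\qquad\E\|z\|_2^4\le\kappa d^2/n^2\le\eps^2/\kappa .
\end{equation}

\begin{lemma}\label{lem:frame}
Let $k=2^{-15}n/\kappa$. With probability at least $1-\exp(-\eps n/\kappa)$, the following hold for all $v\in\R^d$.
\begin{enumerate}[label=(\arabic*)]
\item $\sum_{i\in S}\ip{z_i}v^2\ge\|v\|_2^2/2$ for every $S$ with $|S^c|\le8k$.
\item $\sum_{i\in S}\ip{z_i}v^2\le2\|v\|_2^2$ for some $S$ with $|S^c|\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M=2^{10}\kappa$, $\phi_1(x)=x^2\wedge M$ and $\phi_2(x)=M\big(1\wedge(2|x|/\sqrt M-1)_+\big)$. Both functions vanish at $0$, are $2\sqrt M$-Lipschitz, are bounded by $M$, and satisfy $\phi(x)^2\le16x^4$. For unit $v$ and $w=\sqrt n\ip zv$, we have $\E\phi_1(w)\in[63/64,1]$ and $\E\phi_2(w)\le1/64$.

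By symmetrization and contraction, the expected supremum over unit $v$ of the deviation of either empirical mean is at most $C\sqrt{Md/n}$. Talagrand's inequality in Bousquet's form \cite[Theorem 12.5]{BLM} bounds both suprema by $C(\sqrt{\kappa(d+x)/n}+\kappa x/n)$, with probability at least $1-4e^{-x}$. For $x=\eps n/\kappa+\log4$ this bound is at most $C\sqrt\eps\le1/64$.

Deleting $8k=n/(4M)$ terms lowers the empirical mean of $\phi_1$ by at most $1/4$, which gives (1). The bound for $\phi_2$ shows that $n\ip{z_i}v^2>M$ for at most $n/(32M)=k$ indices. Deleting these gives (2).
\end{proof}

For $S\subset[n]$, $\Lambda\succ0$, $y\in\R^S$ and $b\in\R^d$, define
\[
\Q_{S,\Lambda}(y;b)=\sum_{i\in S}(1-t_i)y_i^2+(b-Z^\top y)^\top\Lambda^{-1}(b-Z^\top y).
\]
We call $(S,\Lambda)$ \emph{admissible} if this function is strictly convex in $y$. In that case its minimum is $b^\top Gb$ and its minimizer is $Yb$, for a symmetric matrix $G=G_{S,\Lambda}$ and a linear map $Y=Y_{S,\Lambda}$. The matrix $G$ may be indefinite.

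For any symmetric $G$, any linear $Y:\R^d\to\R^S$ and any $z$ with $\theta:=1-\|z\|_2^2+z^\top Gz>0$, set
\[
G^+=G-\theta^{-1}Gzz^\top G,\qquad Y^+b=\big(Y(b-sz),\,s\big)\quad\text{with }s=\theta^{-1}z^\top Gb .
\]
This $s$ is the minimizer in
\begin{equation}\label{eq:plus}
b^\top G^+b=\min_{s\in\R}\big\{(b-sz)^\top G(b-sz)+(1-\|z\|_2^2)s^2\big\}.
\end{equation}

\begin{lemma}\label{lem:qp}
Let $(S,\Lambda)$ be admissible, with $G=G_{S,\Lambda}$ and $Y=Y_{S,\Lambda}$.
\begin{enumerate}[label=(\arabic*)]
\item We have $b-Z^\top Yb=\Lambda Gb$. For symmetric $\Xi$ and small $|s|$, the pair $(S,\Lambda+s\Xi)$ is admissible, with matrices $G(I+s\Xi G)^{-1}$ and $Y(I+s\Xi G)^{-1}$.
\item If $S'\subset S$ and $0\prec\Lambda'\preceq\Lambda$, then $(S',\Lambda')$ is admissible and $G_{S',\Lambda'}\succeq G$.
\item If $j\notin S$ and $\theta>0$ for $z=z_j$, then $(S\cup\{j\},\Lambda)$ is admissible, with matrices $G^+$ and $Y^+$.
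\item If $(S,\Lambda_m)$ are admissible, $\Lambda_m\to\Lambda_\infty\succ0$, and the $G_{S,\Lambda_m}$ are bounded below, then $(S,\Lambda_\infty)$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
The minimizer is characterized by $(1-t_i)y_i=\ip{z_i}v$ for $i\in S$ and $Z^\top y+\Lambda v=b$. Differentiating the minimum in $b$ gives $v=Gb$. Replacing $\Lambda$ by $\Lambda+s\Xi$ amounts to replacing $b$ by $b-s\Xi v$, which proves (1). Part (2) is immediate. Part (3) follows by minimizing over the old coordinates first and using \eqref{eq:plus}.

If (4) fails, then $\Q_{S,\Lambda_\infty}(y;0)=0$ for some $y\ne0$. Here $Z^\top y\neq0$, since otherwise also $\Q_{S,\Lambda_m}(y;0)=0$. For $b=Z^\top y$, the function $s\mapsto\Q_{S,\Lambda_\infty}(sy;b)$ is then affine and nonconstant. But it is a limit of functions that are uniformly bounded below, a contradiction.
\end{proof}

Now fix a unit vector $a$ and an integer $p\ge1$ with $\eta:=\eta_p\le1/10$. Let $G_0=(1+5\eta)^{-1}I$, and consider the measure $\nu=\delta_a+\kappa\eps^{-2}\operatorname{Law}(z)$. By \eqref{eq:nuc}, $\int\|b\|_2^4\,d\nu\le2$. Define the potential
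\[
F(G,Y)=\int\Big[\eta^{-2}\big(b^\top(G-G_0)b\big)^2+\|(G-G_0)b\|_2^4+\rho^{-2}\|Yb\|_4^4\Big]d\nu(b).
\]
Let $\Gamma=\Gamma(G,Y)$ be the symmetric matrix such that, for all symmetric $\Xi$,
\[
\tr(\Gamma\Xi)=\frac{d}{ds}\Big|_{s=0}F(G-sG\Xi G,\ Y-sY\Xi G).
\]

\begin{lemma}\label{lem:step}
Let $G,Y$ be deterministic, with $F(G,Y)\le3$ and $\|\Gamma\|_*\le4/\eta$. There is a function $\xi=\xi(z)\in[0,\infty]$ such that, whenever $\xi<\infty$, we have $\theta\ge1/2$ and
\[
F(G^+,Y^+)+\rho^2\|z\|_2^4\le F(G,Y)+z^\top\Gamma z+\xi .
\]
Moreover, $\E(z^\top\Gamma z)^2\le16\eps/(pn)$ and $\E(\xi\wedge p^{-1})\le C\eps/n$.
\end{lemma}
\begin{proof}
The bound on $\E(z^\top\Gamma z)^2$ follows from \eqref{eq:nuc} and $\eta^2=\kappa p/(\eps n)$. Put
\[
w=\int\ip z{Gb}^4d\nu(b),\qquad\chi^2=\big(\|Gz\|_2^4+\rho^{-2}\|Yz\|_4^4\big)w .
\]
From $F\le3$ we get $\int\|Gb\|_2^4d\nu\le C$ and $\int(b^\top(G-I)b)^2d\nu\le C\eta^2$. Also $\E f(z)\le\eps^2\kappa^{-1}\int f\,d\nu$ for all $f\ge0$. Since $\theta-1=z^\top(G-I)z$, these bounds and Cauchy--Schwarz give
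\begin{equation}\label{eq:moments}
\E w\le\frac{C\kappa}{n^2},\qquad
\E\chi\le\Big(\frac{C\eps^2}{\kappa}\cdot\frac{C\kappa}{n^2}\Big)^{1/2}\le\frac{C\eps}{n},\qquad
\E(\theta-1)^2\le\frac{C\eps^2\eta^2}{\kappa}=\frac{C\eps p}{n}.
\end{equation}

Suppose $|\theta-1|\le1/2$. Apart from the new coordinate of $Y^+$, the update is $(G-G\Xi G,Y-Y\Xi G)$ with $\Xi=zz^\top/\theta$. So the linear part of the change in $F$ is $z^\top\Gamma z/\theta$. The remainder from the first term of $F$ is at most $4w/\eta^2\le4w/\rho^2$, and the new coordinate contributes at most $16w/\rho^2$. For the other remainders, apply
\[
\|x+h\|_2^4\le\|x\|_2^4+4\|x\|_2^2\ip xh+C\big(\|x\|_2^2\|h\|_2^2+\|h\|_2^4\big)
\]
to $x=(G-G_0)b$ and to each coordinate of $Yb$. By Cauchy--Schwarz and $F\le3$, they total at most $C(\chi+\chi^2)$. We may therefore take
\[
\xi=2|\theta-1|\,|z^\top\Gamma z|+C(w/\rho^2+\chi+\chi^2)+\rho^2\|z\|_2^4\quad\text{if }|\theta-1|\le1/2,
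\]
and $\xi=\infty$ otherwise.

By \eqref{eq:moments} and Chebyshev's inequality, the event $\xi=\infty$ contributes at most $C\eps/n$ to $\E(\xi\wedge p^{-1})$. For the term $\chi^2$ we use $(C\chi^2)\wedge1\le\sqrt C\chi$. All remaining terms have mean at most $C\eps/n$, by \eqref{eq:nuc}, \eqref{eq:moments} and Cauchy--Schwarz.
\end{proof}

\subsection{Proofs for Section \ref{sec:est}}\label{app:oracle}
We keep the notation above and write $t_S=(t_i)_{i\in S}$. For $0\le m\le n$ let $\lambda_m=1+5\eta-m/n$. For $\lambda\in\R$ and symmetric $\Delta$, put $\Lambda=\lambda I+\Delta$ and
\[
P_m(S,\lambda,\Delta)=\eta^{-2}\big((\lambda-\lambda_m)^2+\|\Delta\|_2^2\big)+\rho^2\|t_S\|_2^2 .
\]
Define
\[
\Phi_m=\inf\big\{F(G_{S,\Lambda},Y_{S,\Lambda})+P_m(S,\lambda,\Delta)+(m-|S|)/p\big\},
\]
where the infimum is over $S\subset[m]$ and $\lambda,\Delta$ with $(S,\Lambda)$ admissible. Where the objective is at most $3$, the parameters $\lambda,\Delta$ are bounded and $\Lambda\succeq2\eta I$. The matrix $G$ is bounded there too, because $z$ is isotropic. By Lemma \ref{lem:qp}(4), an infimum smaller than $3$ is therefore attained.

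\begin{lemma}\label{lem:flow}
With probability at least $1-e^{-p/2}$, we have $\Phi_m\le1$ for all $m\le n$.
\end{lemma}
\begin{proof}
The choice $\Lambda=\lambda_0I$ gives $\Phi_0=0$. Condition on $z_1,\dots,z_m$, assume $\Phi_m\le1$, and take a minimizer $(S,\lambda,\Delta)$. Let $\Gamma=\Gamma(G_{S,\Lambda},Y_{S,\Lambda})$. By Lemma \ref{lem:qp}(1), the derivative of $F$ along $\Lambda+s\Xi$ is $\tr(\Gamma\Xi)$. Optimality in $\lambda$ gives the first relation below. Optimality in $\Delta$, tested in the direction $\Xi=-\operatorname{sign}(\Gamma)$, gives the second:
\begin{equation}\label{eq:kkt}
\tr\Gamma=-2(\lambda-\lambda_m)/\eta^2,\qquad\|\Gamma\|_*\le2\|\Delta\|_2/\eta^2\le4/\eta .
\end{equation}

Keep $\lambda$ and $\Delta$ fixed. By \eqref{eq:kkt}, passing from $\lambda_m$ to $\lambda_{m+1}$ changes the penalty by $-\tr(\Gamma)/n+(n\eta)^{-2}$. We may either omit $z=z_{m+1}$ at cost $1/p$, or add it using Lemmas \ref{lem:qp}(3) and \ref{lem:step}. Put $V=p\,z^\top\Gamma z$, so that $\E V=p\tr(\Gamma)/n$. Since $p(n\eta)^{-2}\le\eps/n$, we obtain
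\[
p(\Phi_{m+1}-\Phi_m)\le(V+p\xi)\wedge1-\E V+\eps/n .
\]
For real $v$ and $x\in[0,\infty]$ we have
\[
e^{(v+x)\wedge1}\le1+v+2v^2+3(x\wedge1).
\]
Indeed, for $x\le1$ this follows from $e^{s\wedge1}\le1+s+s^2$, and for $x>1$ the right side exceeds $e$. By Lemma \ref{lem:step}, the conditional expectation of $\exp(p(\Phi_{m+1}-\Phi_m))$ is thus at most $\exp(C\eps p/n)$.

So $\exp(p\Phi_m-C\eps pm/n)$, stopped when $\Phi_m$ first exceeds $1$, is a supermartingale. The probability that $\Phi_m$ ever exceeds $1$ is therefore at most $e^{-p+C\eps p}\le e^{-p/2}$.
\end{proof}

If $\Phi_m\le1$, then a minimizer satisfies
\begin{equation}\label{eq:good}
\begin{gathered}
m-|S|\le p,\qquad\|\Lambda-\lambda_mI\|_2\le2\eta,\\
1-6\eta\le a^\top Ga\le1+\eta,\qquad\|Ga\|_2\le2,\qquad\|Ya\|_4^2\le\rho .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:oracle}]
Suppose $\Phi_n\le1$, with minimizing set $S^\circ$ and ridge $\Lambda$. Then $\Lambda\succeq\eta I$, so $\Q_{S^\circ,\eta I}(y;a)\ge a^\top Ga\ge1-6\eta$ for all $y$. This proves (a).

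For (b), a union bound over all deleted sets would lose a logarithm. Instead we put deleted points back until only unlikely ones remain. We use two set functions, each depending only on $(z_i)_{i\in S}$:
\begin{align*}
\Psi(S)&=\inf\{F(H,0)+P_n(S,\lambda,\Delta):\ (S,\Lambda)\text{ admissible},\ H=H^\top\preceq G_{S,\Lambda}\},\\
U(S)&=\inf_{y\in\R^S}\big\{\Q_{S,\eta I}(y;a)+3\rho^{-1}(\|y\|_4^2-\rho)_+\big\}.
\end{align*}
By Lemma \ref{lem:qp}(2), $\Psi$ is increasing in $S$, and $\Psi(S^\circ)\le\Phi_n$. Clearly $U$ is decreasing in $S$.

If $\Psi(S)\le2$, then the infimum defining $\Psi(S)$ is attained as before, with $\Lambda\succeq\eta I$, and $\|t_S\|_2\le\sqrt2/\rho$. The problem defining $U(S)$ is then strictly convex. Let $y$ be its minimizer and $v_S=(a-Z^\top y)/\eta$. Stationarity reads
\begin{equation}\label{eq:stat}
\ip{z_i}{v_S}=(1-t_i)y_i+\mu y_i^3/\|y\|_4^2\qquad(i\in S).
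\end{equation}
Here $\mu\in[0,3/\rho]$, we have $\mu=3/\rho$ if $\|y\|_4^2>\rho$, and the last term is zero if $y=0$.

\emph{Step 1: on the event of Lemma \ref{lem:frame}, if $\Psi(S)\le2$ and $|S^c|\le8p$, then $\|v_S\|_2\le10$.}
At most $2\rho^{-2}$ indices in $S$ have $t_i>1$, and at most $9\rho^{-2}$ have $3y_i^2>\rho\|y\|_4^2$. For all other $i\in S$, \eqref{eq:stat} gives $|\ip{z_i}{v_S}|\le2|y_i|$. Since $8p+11\rho^{-2}\le12\eps n/\kappa\le8k$, Lemma \ref{lem:frame}(1) yields $\|v_S\|_2^2\le8\|y\|_2^2$. On the other hand, by \eqref{eq:stat},
\[
\|v_S\|_2\ge\ip a{v_S}\ge\sum_iy_i\ip{z_i}{v_S}\ge\|y\|_2^2+(\mu-\|t_S\|_2)\|y\|_4^2\ge\|y\|_2^2-\sqrt2 .
\]
Together these two bounds imply $\|v_S\|_2\le10$.

\emph{Step 2: exceptional points.}
For $\Psi(S)\le2$, call $j\notin S$ \emph{exceptional for $S$} if
\[
\Psi(S\cup\{j\})>\Psi(S)+\frac1{8p}\qquad\text{or}\qquad U(S\cup\{j\})<U(S)-\frac\eta p\|v_S\|_2^2 .
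\]
We claim that, given $(z_i)_{i\in S}$, this has probability at most $p/n$.

Let $(H,\lambda,\Delta)$ attain $\Psi(S)$. For small $|s|$, the map $J\mapsto J(I+s\Xi J)^{-1}$ preserves the semidefinite order on the segment from $H$ to $G_{S,\Lambda}$. Indeed, its derivative in a direction $J'$ is the congruent matrix $(I+sJ\Xi)^{-1}J'(I+s\Xi J)^{-1}$. By Lemma \ref{lem:qp}(1), the triple $(H(I+s\Xi H)^{-1},\lambda,\Delta+s\Xi)$ is therefore feasible. As in \eqref{eq:kkt}, $\Gamma=\Gamma(H,0)$ satisfies $\|\Gamma\|_*\le4/\eta$.

Apply Lemma \ref{lem:step} to $(H,0)$ and $z=z_j$, and suppose $\xi<\infty$. Then $1-t_j+z^\top Hz\ge1/2$. By Lemma \ref{lem:qp}(3) and \eqref{eq:plus}, the pair $(S\cup\{j\},\Lambda)$ is admissible and $H^+\preceq G_{S\cup\{j\},\Lambda}$. Hence
\[
\Psi(S\cup\{j\})\le\Psi(S)+z^\top\Gamma z+\xi .
\]
Next, evaluate the objective of $U(S\cup\{j\})$ at $(y+h,s)$, where $h\in\R^S$ and $s\in\R$. Dropping $s$ from the $\ell_4$ penalty can only decrease it. Expand the quadratic part, and use the convexity of the penalty together with \eqref{eq:stat}. This bounds the objective from below by
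\[
U(S)-2s\ip z{v_S}+\Q_{S,\eta I}(h;-sz)+(1-t_j)s^2 .
\]
Since $\Q_{S,\eta I}(h;-sz)\ge s^2z^\top Hz$, minimizing over $s$ gives $U(S\cup\{j\})\ge U(S)-2\ip z{v_S}^2$.

Thus, if $j$ is exceptional, then $z^\top\Gamma z>1/(16p)$, or $\xi>1/(16p)$, or $2\ip z{v_S}^2>\eta\|v_S\|_2^2/p$. By Lemma \ref{lem:step}, \eqref{eq:iso} and Markov's inequality, these events have total probability at most $C\eps p/n\le p/n$.

\emph{Step 3: a union bound.}
Fix $S$ with $|S^c|\le8p$. Apply Lemma \ref{lem:flow} to the points of $S$, with $4p$ in place of $p$ and with $m=|S|$. This is allowed because $\eta_{4p}=2\eta\le1/10$. With probability at least $1-e^{-2p}$, \eqref{eq:good} and Lemma \ref{lem:qp}(1) provide $y=Ya\in\R^S$ with $\|y\|_4^2\le\rho$ and
\[
\sum_i(1-t_i)y_i^2\le1+2\eta,\qquad\|a-Z^\top y\|_2=\|\Lambda Ga\|_2\le2(14\eta+8p/n)\le C\eta .
\]
Hence $U(S)\le1+C_3\eta$ for a universal $C_3$.

Call $S$ \emph{bad} if $|S^c|\le8p$, $\Psi(S)\le2$, $U(S)>1+C_3\eta$, and every $j\notin S$ is exceptional for $S$. Given $(z_i)_{i\in S}$, the remaining points are independent. By Step 2, a bad set therefore exists with probability at most
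\[
\sum_{s\ge0}\binom ns\Big(\frac pn\Big)^se^{-2p}\le e^{-p}.
\]

\emph{Step 4: conclusion.}
With probability at least $1-3e^{-p/2}$, we have $\Phi_n\le1$, the event of Lemma \ref{lem:frame} holds, and no set is bad. Let $|S^c|\le7p$ and $S'=S\cap S^\circ$, so that $\Psi(S')\le1$ and $S'$ misses at most $8p$ points. Starting from $S'$, add one point at a time, as long as some missing point is not exceptional for the current set. There are at most $8p$ additions, so $\Psi\le2$ throughout. By Step 1, each addition lowers $U$ by at most $100\eta/p$. The final set is not bad, and hence $U(S')\le1+(C_3+800)\eta$.

The minimizer $y\in\R^{S'}$ has $\sum_i(1-t_i)y_i^2\le U(S')$, and $\|a-Z^\top y\|_2\le10\eta$ by Step 1. Finally, $U(S')\ge(3-\sqrt2)\|y\|_4^2/\rho-3$, so $\|y\|_4^2\le C\rho$. This proves (b).
\end{proof}

\subsection{Proofs for Section \ref{sec:main}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
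The uncorrupted vectors $\sqrt n\,x_i$ are centered, have covariance $\Sigma$, and have kurtosis at most $(\kappa+3)/2\le\kappa$. Identify $\im\Sigma$ with $\R^d$. Then $z_i=\Sigma^{-1/2}x_i$ satisfies \eqref{eq:iso} on each block. At most $u\le k$ of the $x_i$ are corrupted. All events below concern the uncorrupted sample.

\emph{The pilot.}
On the event of Lemma \ref{lem:frame} for $I_1$, we have $v^\top\Sigma v/2\le m(v)\le2v^\top\Sigma v$ for all $v\in\R^D$. So $\Sigma_0$ exists and $\Sigma/4\preceq\Sigma_0\preceq4\Sigma$. In particular $\im\Sigma_0=\im\Sigma$, and $\Sigma^{-1}$ is a candidate.

Moreover, $\hat\sigma_A,\hat\sigma_B,p_0$ are within constant factors of $\sigma_A,\sigma_B,r_A+r_B+u$, and $p_0\le p_*$ by the assumption on $N$. Because of the rounding, $(\hat\sigma_A,\hat\sigma_B,p_0)$ lies in a deterministic set of bounded cardinality. We take a union bound over this set, and so may treat $T$ and $p_0$ as fixed.

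\emph{The true matrix is accepted.}
Suppose the conclusion of Proposition \ref{prop:oracle} holds on an uncorrupted block $I$, for the direction $\Sigma^{-1/2}a/\|\Sigma^{-1/2}a\|_2$ and some $p\ge p_0$. Removing the corrupted indices from the sets $S$ shows that $\Sigma^{-1}$ passes on $I$ in direction $a$ at level $p$. Hence $\ell_I(\Sigma^{-1},a)\le\ell_I^\circ(a)$, for a variable $\ell_I^\circ(a)\geq p_0$ that depends only on $a$ and the uncorrupted block. For fixed $a$ and integers $m\ge p_0$ it satisfies
\[
\mathbb P\big(\ell_I^\circ(a)>m\big)\le\sum_{p\ge m}3e^{-p/2}\le8e^{-m/2},\qquad\text{and so}\qquad\E e^{\ell_I^\circ(a)/4}\le Ce^{p_0/4}.
\]
By Fubini's theorem and Markov's inequality, the second condition in \eqref{eq:accept} fails with probability at most $8e^{-p_0/4}$.

For the first condition, let $\tau=8\kappa d^2/(np_0)$. By \eqref{eq:nuc}, the sum $\sum_{j\le2n}(t_j^2/\tau)\wedge1$ has mean at most $p_0/4$. By Chernoff's bound it is at most $p_0$ with probability at least $1-e^{-p_0/2}$. Then at most $p_0$ indices have $t_j^2>\tau$, and the remaining $t_j^2$ sum to at most $8\kappa d^2/n$.

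Now condition on one block, and let $I$ be the other. Let $\bar\ell$ be the average of $\ell_I^\circ(x_j)$ over the conditioned block, with weights proportional to $t_j^2\mathbf 1\{t_j^2\le\tau\}$; if all weights vanish there is nothing to prove. Jensen's inequality gives $\E e^{\bar\ell/4}\le Ce^{p_0/4}$. So $\bar\ell\le2p_0$ with probability at least $1-Ce^{-p_0/4}$. On these events, the first condition in \eqref{eq:accept} holds with $E$ consisting of the corrupted indices and those with $t_j^2>\tau$.

The total failure probability is at most $e^{-\eps n/\kappa}+Ce^{-C_2u/4}\le e^{-u}$, for $C_2$ and the constant in the theorem large enough. The rest of the proof is deterministic.

\emph{Accepted candidates have similar scores.}
Let $\Omega,\Omega'$ be accepted, with scores $t,t'$, levels $\ell_j,\ell_j'$ and sets $E,E'$. As candidates, they satisfy $\Omega/16\preceq\Omega'\preceq16\Omega$. Put $\delta_j=t_j-t_j'$ for $j\notin E\cup E'$, and $\delta_j=0$ otherwise. We claim that for any block $I$ and any $a$, with $p=\ell_I(\Omega,a)\vee\ell_I(\Omega',a)$,
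\begin{equation}\label{eq:compare}
|a^\top(\Omega-\Omega')a|\le C\rho\big(\sqrt p+\|\delta\|_2\big)\|a\|_\Omega^2 .
\end{equation}
If $a=0$ this is trivial. If $p=p_*+1$ it holds because $\rho\sqrt p\ge1/20$. Otherwise, take $S$ from (a$'$) for $\Omega'$. The set $S\setminus(E\cup E')$ misses at most $2p+4p_0\le6p$ points of $I$, so (b$'$) for $\Omega$ provides a vector $y$ supported on it. Then
\begin{align*}
(1-C_1\eta_p)\|a\|_{\Omega'}^2
&\le\sum_i(1-t_i)y_i^2+\sum_i\delta_iy_i^2+16C_1^2\eta_p\|a\|_\Omega^2\\
&\le\big(1+C\eta_p+C_1\rho\|\delta\|_2\big)\|a\|_\Omega^2 ,
\end{align*}
where we used $\sum_i\delta_iy_i^2\le\|\delta\|_2\|y\|_4^2$. Exchanging $\Omega$ and $\Omega'$ proves \eqref{eq:compare}.

Apply \eqref{eq:compare} with $a=x_j$ and the block not containing $j$. For $j\notin E\cup E'$ this gives
\[
|\delta_j|\le C\rho\Big(t_j\sqrt{\ell_j}+t_j'\sqrt{\ell_j'}+t_j\|\delta\|_2\Big).
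\]
Sum the squares, and use \eqref{eq:accept} together with $\ell_j\ge p_0$. We get
\[
\|\delta\|_2\le C\rho\sqrt{\frac{\kappa d^2}{n}}\,\big(\sqrt{p_0}+\|\delta\|_2\big)=\frac{C\kappa d}{\sqrt\eps\,n}\big(\sqrt{p_0}+\|\delta\|_2\big).
\]
If the constant in the theorem is large enough, the last factor in front of the bracket is at most $1/2$. Hence $\|\delta\|_2\le\sqrt{p_0}$.

\emph{The spectral norm.}
Take $\Omega=\Sigma^{-1}$ and $\Omega'=\hat\Omega$. Put $R=T^\top\Sigma^{-1}T$ and $W=T^\top(\hat\Omega-\Sigma^{-1})T$, so that $\|R\|_2\le C$ and $\tr R\le Cp_0$. By \eqref{eq:accept} and \eqref{eq:compare},
\[
|\omega^\top W\omega|\le C\eta_{p_0}\,\omega^\top R\omega
\]
for all $\omega$ outside a set $\mathcal B$ with $\gamma(\mathcal B)\le2e^{-p_0/4}$. Let $h$ be an eigenvector of $W$ for an eigenvalue of largest modulus, scaled so that $\|h\|_2^2=p_0/8$. Cauchy--Schwarz applied to the shifted Gaussian density gives
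\[
\gamma(\mathcal B\pm h)\le\gamma(\mathcal B)^{1/2}e^{\|h\|_2^2/2}\le\sqrt2\,e^{-p_0/16}\le1/8 .
\]
Also $\gamma(\mathcal B)\le1/8$, and $\gamma\{\omega^\top R\omega>2\tr R\}\le1/2$. So there is $\omega$ with $\omega^\top R\omega\le2\tr R$ such that $\omega$, $\omega+h$ and $\omega-h$ all lie outside $\mathcal B$. The second difference of the quadratic form of $W$ at these three points is $2h^\top Wh$. Therefore
\[
\frac{p_0}4\|W\|_2=2|h^\top Wh|\le C\eta_{p_0}(\tr R+h^\top Rh)\le C\eta_{p_0}p_0 .
\]
The off-diagonal block of $W$ is $A(\hat\Omega-\Sigma^\dagger)B^\top/(\hat\sigma_A\hat\sigma_B)$, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
After a change of variables on $\im\Sigma_*$, assume $\Sigma_*=I_d$. Let $q=3/\kappa$. Let $P_\Omega$ be the law of a vector that equals $0$ with probability $1-q$, and is $\mathcal N(0,\Omega^{-1}/q)$ otherwise. This law belongs to $\CP_\kappa$ and has precision matrix $\Omega$. If $\Omega,\Omega'$ have spectra in $[1/2,4]$, then
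\[
\mathrm{KL}(P_\Omega^N,P_{\Omega'}^N)\le CqN\|\Omega-\Omega'\|_F^2 .
\]
We use the standard fact that any test between two laws errs under one of them with probability at least $\frac14e^{-\mathrm{KL}}$ \cite[Theorem 2.2]{Tsy}. This is at least $e^{-u}$ if $\mathrm{KL}\le u/2$.

(1) Choose unit vectors $b,y$ with $B^\top y=\sigma_Bb$. For $\|h\|_2\le1/4$ put
\[
\Omega_h=I+hb^\top+bh^\top-\ip hb\,bb^\top .
\]
Then $\Omega_hb=b+h$ and $\|\Omega_h-\Omega_{h'}\|_F\le\sqrt2\|h-h'\|_2$, so the spectrum of $\Omega_h$ lies in $[1/2,2]$. The vector $\hat My/\sigma_B-Ab$ estimates $Ah$ with error at most $\|\hat M-A\Omega_hB^\top\|_2/\sigma_B$.

Let $s_1\ge\dots\ge s_d$ be the singular values of $A$, with right singular vectors $e_j$. The two choices $h=\pm c\sqrt{u/(qN)}\,e_1$ force an error $c\sigma_A\sqrt{u/(qN)}$ with probability at least $e^{-u}$.

Next take $h=c(qN)^{-1/2}\sum_j\omega_je_j$ with uniform random signs $\omega_j$. Here $\|h\|_2\le1/4$ because $qN\ge d$. By Pinsker's inequality, any guess $\hat\omega_j$ of $\omega_j$ is wrong with probability at least $1/3$. Hence $\sum_js_j^2\mathbf 1\{\hat\omega_j\ne\omega_j\}\ge\frac16\sum_js_j^2$ with probability at least $1/6>e^{-u}$. Guessing the signs from the estimate of $Ah$ shows that this forces an error $c\sigma_A\sqrt{r_A/(qN)}$. Exchange $A$ and $B$, and take the largest of the three bounds.

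(2) Assume $\|a\|_2=1$. An estimate with relative error below $1/2$ distinguishes $a^\top\Omega a=1$ from $a^\top\Omega a\ge4$. If $u\ge d$, compare $\Omega=I$ with $\Omega=I+3aa^\top$, for which $\mathrm{KL}\le CqN\le u/2$.

If $d>u$, then $d\ge4$. Compare $\Omega=I$ with the mixture over $\Omega=I+Lww^\top$, where $w$ is uniform on the sphere. Choose $L$ so large that $a^\top\Omega a\ge4$ with probability at least $3/4$. Condition on which samples are nonzero, and suppose there are $m\le d/4$ of them. With $w'$ an independent copy of $w$ and $\alpha=L/(1+L)$, a Gaussian integral gives
\[
1+\chi^2=\E\big(1-\alpha^2\ip w{w'}^2\big)^{-m/2}
\le\frac{\Gamma(\frac d2)\,\Gamma(\frac{d-m-1}2)}{\Gamma(\frac{d-1}2)\,\Gamma(\frac{d-m}2)}
\le\sqrt{\frac{d-1}{d-m-2}}\le\sqrt3 .
\]
Here $\Gamma$ is the Gamma function. We used that $\ip w{w'}^2$ has the $\mathrm{Beta}(\frac12,\frac{d-1}2)$ law, and that $\sqrt{x-1/2}\le\Gamma(x+\frac12)/\Gamma(x)\le\sqrt x$.

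Since $\mathbb P(m>d/4)\le4qN/d\le24c$, the total variation distance is at most $\frac12(\sqrt3-1)^{1/2}+24c\le1/2$. The two error probabilities of $\hat M$ thus sum to at least $1/4$, and one of them is at least $1/8>e^{-u}$.
\end{proof}

\subsection{Proofs for Section \ref{sec:sim}}
\begin{proof}[Proof of Corollary \ref{cor:reg}]
By Minkowski's inequality, the law of $(X,Y)$ is in $\CP_{4\kappa}$. Its covariance $\bar\Sigma$ has rank $d+1$, and
\[
(x,y)^\top\bar\Sigma^\dagger(x,y)=x^\top\Sigma^\dagger x+(y-\beta^\top x)^2/\sigma_\zeta^2 .
\]
Use half of the sample to compute a pilot $\bar\Sigma_0$ within a factor $4$ of $\bar\Sigma$, as in \textsf{Step 1}. Let $\beta_0\in\im\Sigma$ minimize $(-b,1)^\top\bar\Sigma_0(-b,1)$ over $b$. Then $\beta'=\beta-\beta_0$ satisfies $\sigma_\zeta^2+\|\beta'\|_\Sigma^2\le16\sigma_\zeta^2$.

On the other half, replace $Y$ by $Y-\beta_0^\top X$, which replaces $\beta$ by $\beta'$. The upper left block of the new precision matrix is $\Sigma^\dagger+\beta'\beta'^\top/\sigma_\zeta^2$, which lies between $\Sigma^\dagger$ and $16\Sigma^\dagger$. Put $\eta=\sqrt{\kappa(r_A+u)/N}$. Two applications of Theorem \ref{thm:main}, with $u+2$ in place of $u$, estimate $A\beta'/\sigma_\zeta^2$ with error $C\eta\sigma_A/\sigma_\zeta$, and $1/\sigma_\zeta^2$ with relative error $C\eta\le1/2$. Since $\|A\beta'\|_2\le4\sigma_A\sigma_\zeta$, the ratio of the two estimates is within $C\eta\sigma_A\sigma_\zeta$ of $A\beta'$. Adding $A\beta_0$ gives $\hat M$.
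\end{proof}

\end{document}
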